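# Divergence of the transmission level spacing in strongly disordered Anderson insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission spectrum of the Anderson model on a cube of side $L$ at fixed strong disorder, in any dimension $d\ge2$. We prove that the spacing $z_2-z_1$ of the two leading transmission parameters diverges at least as a power of $\log L$. The saturation of this spacing, inferred numerically for three dimensions, therefore does not persist in large samples, and the one-channel approximation becomes exact. We also prove that the width of the distribution of $\log g$ diverges. All backscattering and interference are retained.

## 1. Introduction

In the scaling theory of localization [1], a disordered sample is characterized by its conductance $g$. The statistics of $g$ follow from those of the transmission parameters $z_1\le z_2\le\dots$. In weakly disordered wires these are described by the DMPK equation [2], and their spacing grows linearly with the length.

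For strongly disordered squares and cubes, Markoš [3] found numerically that

$$\langle z_2-z_1\rangle\sim\log L\quad(d=2),\qquad \langle z_2-z_1\rangle\approx\text{const}\quad(d=3).\tag{1}$$

He concluded that a single channel does not describe the three-dimensional insulator. A size-independent spacing is also tabulated in Ref. [4]. That work and Ref. [5] treat the problem through a generalized DMPK equation with phenomenological coefficients.

Another approach compares the insulator with a directed polymer [6]. Simulations support this comparison and give a power-law growth of $\operatorname{var}\log g$ [7]. This suggests that the spacing should not saturate, but the comparison has no proof. Rigorous lower bounds on Green function fluctuations concern strips and band matrices [8]. We know of none that diverges for a three-dimensional cube at fixed disorder.

Here we prove that the spacing and the variance both diverge in every dimension $d\ge2$. This disproves the second law in (1) at strong disorder.

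The proof draws on three earlier ideas. Enhancement of the Green function by single-site resonances is central to Ref. [9]. Counting local modifications along a path is familiar from first-passage percolation [10]. Our last step is an inequality modelled on the Ghirlanda–Guerra identity [11].

Section 2 defines the model and states the result. Section 3 collects local estimates. Sections 4 and 5 show that large enhancements of the Green function are not very rare, and deduce that few sites can affect the transmission. Section 6 derives the spectrum of $z$ from this.

## 2. The model

On $\{1,\dots,L\}^d$ with fixed boundary conditions, let

$$H=\sum_xV_x|x\rangle\langle x|+\sum_{x\sim y}|x\rangle\langle y|,$$

where the $V_x$ are independent and uniform on $[-W/2,W/2]$. Ideal leads are attached to the contact faces $x_1=1$ and $x_1=L$. The energy satisfies $|E|<2d$.

Let $\Sigma$ be the self-energy of the leads and $G=(H-E+\Sigma)^{-1}$, a symmetric matrix. Up to unitary factors, the transmission matrix is $t=\Gamma_R^{1/2}G\,\Gamma_L^{1/2}$, where $\Gamma_{L,R}$ are the real symmetric level-width matrices of the leads [12]. It is a rational function of $V$, not identically zero as its large-$V$ expansion shows. Hence $t\neq0$ almost surely.

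The eigenvalues of $t^\dagger t$ are $T_i=\cosh^{-2}(z_i/2)$, and $g=\sum_iT_i$.

**Theorem.** For each $d\ge2$ there are $W_0$ and $\alpha>0$ with the following property. For $W\ge W_0$ there is $C$ such that, for all large $L$, all $w\ge1$ and all real $b$,

$$\mathbb P\big(g-T_1\ge e^{-w}T_1\big)\le\frac{Cw}{(\log L)^\alpha},\tag{2}$$

$$\mathbb P\big(|\log g-b|\le w\big)\le\frac{Cw}{(\log L)^\alpha}.\tag{3}$$

Since $z_2-z_1\ge\log(T_1/T_2)$, it follows that $T_1/g\to1$ in probability and that

$$\langle z_i-z_1\rangle\ge c(\log L)^\alpha\quad(i\ge2),\qquad\operatorname{var}\log g\ge c(\log L)^{2\alpha}.$$

## 3. Local estimates

### Notation

Distances are in the maximum norm, and $Q_x(r)$ is the part of the domain within distance $r$ of $x$. The *star* of $x$ consists of $x$ and its nearest neighbours. Matrix norms are Hilbert–Schmidt norms, so $g=\|t\|^2$.

Constants $C,c$ may depend on $d$ and $W$, but those in exponents depend only on $d$. *Negligible* means smaller than every power of $1/L$.

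We consider either the cube with leads or an isolated rectangular box with at most $L^{4d}$ sites. The working region $\Omega^\circ$ is $\{L/5\le x_1\le4L/5\}$ in the first case and the whole box in the second. The Green function of an isolated sub-box $B$ is $G_B$.

A law of $V$ is *admissible* if, on any set of at most $L^{1/4}$ sites, its conditional density given the other potentials is between $1/2$ and $2$ times the uniform density. The estimates of this section hold for all admissible laws.

### Identities

For deterministic matrices $a,b$ put $f=b^TGa$, and let $u(x),v(x)$ be the rows of $Ga,Gb$. The dependence on one potential is

$$f=f^{(x)}+\frac{R}{V_x-\sigma_x},\qquad G(x,x)=\frac1{V_x-\sigma_x},\qquad R=\frac{v(x)^Tu(x)}{G(x,x)^2}.\tag{4}$$

The superscript $(x)$ denotes removal of the site. The quantities $f^{(x)}$, $\sigma_x$ and the rank-one matrix $R$ do not depend on $V_x$. If $V$ is changed to $V'$, then

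$$u'(x)-u(x)=-\sum_yG'(x,y)(V'_y-V_y)u(y),\tag{5}$$

and likewise with $V$ and $V'$ exchanged.

Let $J_x$ be the maximum of $\|u(x')\|\,\|v(x'')\|$ over $x',x''$ in the star of $x$. Suppose a set $Q$ separates the supports of $a$ and $b$ and splits neither contact face. The identity $[1_Q,G]=G[H,1_Q]G$ gives

$$\|f\|\le C\sum_{x\in\partial Q}J_x,\tag{6}$$

where $\partial Q$ is the outer boundary. We call $\partial Q$ a *cut*.

### Fractional moments

We use the a priori bound of Aizenman and Molchanov [13], which also holds with a dissipative self-energy:

$$\mathbb E\big[|G(x,y)|^{1/2}\,\big|\,V\text{ off }\{x,y\}\big]\le C_dW^{-1/2}.\tag{7}$$

Iterating $G(x,y)=-G(x,x)\sum_{x'\sim x}G^{(x)}(x',y)$ as in [13] gives, for large $W$,

$$\mathbb E|G(x,y)|^{1/2}\le Ce^{-|x-y|/2},\qquad x,y\in\Omega^\circ.\tag{8}$$

For $x\in\Omega^\circ$ we have $\sigma_x=E+\sum_{x',x''\sim x}G^{(x)}(x',x'')$. Thus, for large $W$, (7) also gives

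$$\mathbb P\big(|\sigma_x|\le W/4\,\big|\,V\text{ off the neighbours of }x\big)\ge3/4.\tag{9}$$

**Lemma 1.** Let $Y$ have at most $5^d$ sites, and fix $V$ off $Y$. There is a number $m_f$, depending only on the fixed potentials, such that each of the following fails with probability at most $Ce^{-s/C}$:

- (a) $e^{-s}m_f\le\|f\|\le e^sm_f$.
- (b) $|G(x,y)|\le e^s$ for $x,y\in Y$.
- (c) $\|f\|\ge e^{-s}\|u(x)\|\,\|v(x)\|$ for $x\in Y$.
- (d) $|G(x,y)|\ge e^{-s}$ for adjacent $x,y\in\Omega^\circ$ whose stars lie in $Y$.

Moreover:

- (e) If some choice of $V_Y$ gives $|G(x,y)|\le K$ on $Y$, with $K\ge1$, then $m_f\ge cK^{-|Y|}\|f\|$ at that choice.

*Proof.* By Cramer's rule $f=N/D$, where $N$ and $D$ are affine in each potential. Put $m_f=\sup\|N\|/\sup|D|$, with suprema over the allowed $V_Y$.

The Remez inequality [14] states that a real polynomial of degree $k$ on a cube in $\mathbb R^n$ is smaller in modulus than $\delta$ times its supremum on a fraction at most $4n\delta^{1/k}$ of the cube. Applied to suitable real components of $N$ and $D$, it gives (a). Part (b) follows from (7).

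For (c), vary $V_x$ alone. The affine function $(V_x-\sigma_x)f$ equals $R$ at $\sigma_x$, so its supremum is at least $c\|R\|/(1+|\sigma_x|)$. With the stated probability it is within a factor $e^{s/3}$ of this supremum, and $|V_x-\sigma_x|\ge e^{-s/3}(1+|\sigma_x|)$. Now use (4).

For (d), the restriction of $G$ to $\{x,y\}$ is the inverse of the two-site matrix $H-E$ plus a self-energy. By (7), all entries of this self-energy are at most $1/2$ in modulus with probability at least $1/2$. In that case $|G(x,y)|\ge c$, and (a) applies.

For (e), use $D(V')/D(V)=\det\big(1+(V'-V)G|_Y\big)$. ∎

### Regular samples

Fix a large constant $A$. Call $V$ *regular* if, throughout $\Omega^\circ$, both $G$ and all $G_B$ with $B\subset\Omega^\circ$ satisfy

$$|G(x,y)|\le L^Ae^{-|x-y|},\qquad\|f\|\ge L^{-A}\|u(x)\|\,\|v(x)\|,\qquad|G(x,y)|\ge L^{-A}\ \ (x\sim y).\tag{10}$$

Here each of $a,b$ is a lead matrix $\Gamma^{1/2}$ or a site vector. By (8) and Lemma 1, regularity fails with probability at most $L^{-A/C}$.

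Iterating the last two bounds along a path gives, for regular $V$,

$$\|u(y)\|\ge L^{-2dA|x-y|}\|u(x)\|,\qquad|G_B(x,y)|\ge L^{-CA(1+|x-y|)}.\tag{11}$$

### Cuts avoiding rare sites

From now on $\ell$ is a smaller scale, with $\log^2L\le\ell\le L^{1/(16d)}$.

**Lemma 2.** Suppose a property of the site $x$ depends only on the variables in $Q_x(\ell^3)$ and fails with probability at most $\ell^{-3d-1}$ under the product law. Except with negligible probability, every set can be enlarged, within distance $2\ell^4$, so that all sites of its outer boundary have the property.

*Proof.* Tile the domain with cells of side $\ell^3$, and call a cell bad if the property fails somewhere in it. A cell is bad with conditional probability at most $2/\ell$, given the variables outside its $\ell^3$-neighbourhood.

A connected set of $\ell$ cells contains $c\ell$ well-separated ones. Hence a bad cluster of $\ell$ cells exists with probability at most $L^CC^\ell\ell^{-c\ell}$, where cells touching at a corner count as connected. Otherwise, add to the given set every bad cluster that meets or touches it. ∎

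## 4. Rare enhancements of the Green function

A single resonance enhances the Green function by a factor $\Theta$ with probability of order $1/\Theta$. We show that, in larger regions, the exponent of $\Theta$ in this probability can be made to tend to zero.

We use constants $C_1$ and $\rho$, chosen in this order, and put $\kappa=(d+1)\rho$. In this section the law is uniform, and the unspecified exponents $C$ do not depend on $C_1$, $\rho$ or $A$.

For a site $x$ let $B=Q_x(\ell^3)$. Its *core* is $Q_x(\ell)$, and its *shell* $S_x$ is the set of sites at distance $\ell^2$ or $\ell^2+1$. For $p,q\in S_x$, let $K_{pq}$ be the largest number such that

$$\mathbb P\big(|G_B(p,q)|\ge K_{pq}\,\big|\,V\text{ off the core}\big)\ge\ell^{-\kappa}.$$

Then $\mathbb P(|G_B(p,q)|>K_{pq})\le\ell^{-\kappa}$. Choose an event $\mathcal R_{xpq}$, determined by $V$ in $B$, which has conditional probability exactly $\ell^{-\kappa}$ and on which $|G_B(p,q)|\ge K_{pq}$.

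For $0<\theta\le1$ put $\Theta=\ell^{(\kappa-C_1)/\theta}$. Let $\mathcal H(\ell,\theta)$ be the statement that, in every rectangular domain and for all $x,p,q$,

$$\mathbb P\big(K_{pq}<\Theta\,|G_B(p,x)G_B(x,q)|\big)\le\ell^{-7d-2}.\tag{12}$$

Call $x$ *soft* if both of the following hold:

- $K_{pq}\ge\Theta|G_B(p,x)G_B(x,q)|$ for all $p,q\in S_x$.
- For all $y,w\in B$ and $y'\sim y$ in $B$, we have $|G_B(y,w)|\le\ell^{C_0}$ and $|G_B(y,w)|\le\ell^{C_0}|G_B(y',w)|$.

Take $C_0=C_0(d)$ large. By Lemma 1, $\mathcal H(\ell,\theta)$ then implies that softness satisfies the hypothesis of Lemma 2.

**Lemma 3.** Let $V$ be regular and $x$ soft, and suppose $B\subset\Omega^\circ$ avoids the supports of $a$ and $b$. There are $p,q\in S_x$ such that every regular $V'\in\mathcal R_{xpq}$ agreeing with $V$ off the core satisfies

$$\|u'(p)\|\,|G'(p,q)|\,\|v'(q)\|\ge\ell^{-C}\Theta J_x,\qquad|G'|\le\ell^C\text{ on }\{p,q\}.\tag{13}$$

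*Proof.* Green's formula on $Q_x(\ell^2)$ expresses $u(y)$ as a sum of terms $\pm u(p)G_B(p',y)$, with adjacent $p,p'\in S_x$. By softness, there are therefore $p,q\in S_x$ with

$$\|u(y)\|\le\ell^C\|u(p)\|\,|G_B(p,x)|,\qquad\|v(y)\|\le\ell^C\|v(q)\|\,|G_B(x,q)|$$

for all $y$ in the star of $x$.

By (10) and (11), $\|u\|\le L^{CA\ell}e^{-\ell^2}\|u(p)\|$ on the core. Thus (5) gives $\|u'(p)\|\ge\frac12\|u(p)\|$. The same holds for $v'(q)$.

On $\mathcal R_{xpq}$, softness and (11) give

$$|G'_B(p,q)|\ge\Theta|G_B(p,x)G_B(x,q)|\ge L^{-CA\ell^2}.$$

On $\{p,q\}$ the resolvent identity gives $|G'-G'_B|\le L^{CA}e^{-\ell^3/2}$ and $|G'_B-G_B|\le1$. Both claims follow. ∎

**Proposition 4.** There are $C_1$ and $\rho$ depending only on $d$, and $\ell_0$ depending also on $W$, such that $\mathcal H(\ell_j,\theta_j)$ holds for all $j\ge0$, where

$$\ell_j=\ell_0^{\rho^j},\qquad\theta_j=\Big(1-\frac1{4(d+1)}\Big)^j.$$

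*Proof. Initial scale.* Let $\ell=\ell_0$ and $\delta=\ell^{7d+3-\kappa}$. By Lemma 1(b), $|G_B|\le\ell^C$ on the star of $x$, except with probability $\ell^{-7d-3}$. Suppose this bound holds and also

$$|G_B(p,x)G_B(x,q)|\ge\ell^{C'}\delta K_{pq},\tag{14}$$

where $C'=C'(d)$ is large.

Resample the star. By (9) and Lemma 1(a,b,e), with probability at least $1/2$ the quantities in (4), for $f=G_B(p,q)$, satisfy $|\sigma_x|\le W/4$ and $|R|>\delta K_{pq}$. They are real and independent of $V_x$. For $V_x$ within $\delta$ of $\sigma_x$, on the side where the two terms of (4) have the same sign, we get $|G_B(p,q)|>K_{pq}$.

Resampling preserves the law, so the supposed event has probability at most $C\ell^{-\kappa}/\delta$. This proves $\mathcal H(\ell_0,1)$ if $C_1$ is large.

*Induction step.* Put $\ell=\ell_j$, $\theta=\theta_j$, $L=\ell^\rho$ and $\vartheta=\theta_{j+1}$. Work in the box $Q_z(L^3)$. Let $p_0,q_0$ lie in the shell of $z$ at scale $L$, and let $K=K_{p_0q_0}$ at that scale. All changes below occur inside $Q_z(L)$, so they leave $K$ fixed. Define

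$$P=\frac{|G(p_0,z)G(z,q_0)|}{(1+|G(z,z)|)^2}.$$

By Lemma 1(a,c,e), resampling $V_z$ gives $|G(p_0,q_0)|>P/C_*$ with probability at least $1/2$, for a constant $C_*$. Hence the event

$$\mathcal S=\{P\ge C_*K\}\cup\{|G(p_0,q_0)|>K\}$$

has probability at most $3L^{-\kappa}$. Put $\phi=\min\big(1,P/(C_*\Theta K)\big)^\vartheta$. We will show that

$$\mathbb E[\phi;\mathcal S^c]\le\tfrac12\mathbb E\phi+L^{-\kappa}.\tag{15}$$

Take a regular $V\in\mathcal S^c$ for which the conclusion of Lemma 2 holds, and let $f=G(z,p_0)$. There are at least $L/\ell^6$ disjoint soft cuts around $z$, at distances between $L/4$ and $L/2$. Put $j_x=\min(1,J_x/|f|)$. By (6),

$$\sum_xj_x\ge cL/\ell^6,\tag{16}$$

where the sum runs over the sites of these cuts with $j_x\ge L^{-d}$.

For such an $x$ take $p,q$ from Lemma 3. Resample the core of $x$ to obtain $V'$, which lies in $\mathcal R_{xpq}$ with probability $\ell^{-\kappa}=L^{-d-1}$. Then resample $V_p$ and $V_q$ to obtain $V''$.

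Suppose $V'\in\mathcal R_{xpq}$ is regular. Apply Lemma 1(a,e) to the three factors in (13), and then part (c) twice. With probability at least $1/2$ this gives

$$|f''|\ge\ell^{-C}\Theta j_x|f|.$$

We next check the other factors of $P$, assuming $V''$ regular. The changed sites are at distance at least $L/5$ from $z$, so $|G''(z,z)-G(z,z)|\le1$. If $|G''(z,q_0)|<\frac12|G(z,q_0)|$, then (5), (10) and (11) give

$$|G(x,q_0)|\ge e^{L/7}|G(z,q_0)|.$$

Also $j_x\ge L^{-d}$ gives $|G(p_0,x)|\ge L^{-CA}|f|$. Then (10) yields $K\ge|G(p_0,q_0)|\ge e^{L/8}P$. In this case $\phi(V)\le e^{-\vartheta L/8}$ is negligible, and we discard $V$.

In the remaining case $P''\ge\ell^{-C}\Theta j_xP$. Since $P<C_*K$ and $\vartheta\le1$,

$$\phi(V'')\ge\ell^{-C}\Theta^\vartheta j_x\,\phi(V).\tag{17}$$

We now count how often a sample can be produced in this way. The pair $(V',V'')$ is exchangeable, so

$$\sum_{x,p,q}\mathbb E\big[\phi(V'')1_{\mathcal R_{xpq}}(V')\big]=\mathbb E[\phi\,\mathcal Y],\qquad\mathcal Y=\sum_{x,p,q}\mathbb P\big(\mathcal R_{xpq}\,\big|\,V\text{ off }\{p,q\}\big),$$

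where $x$ runs over $Q_z(3L/4)$. Each term of $\mathcal Y$ lies in $[0,1]$, has mean $L^{-d-1}$ and depends only on $Q_x(\ell^3)$. Split the terms into $\ell^C$ families of independent variables. Each family has total mean below $1$. The exponential Chebyshev inequality gives $\mathcal Y\le\ell^C$, except with negligible probability.

Combining this with (16) and (17), we obtain

$$L^{-d}\ell^{-C}\Theta^\vartheta\big(\mathbb E[\phi;\mathcal S^c]-e_L\big)\le\mathbb E\phi+e_L.$$

The error $e_L$ includes all irregular samples, and it is at most $L^{-\kappa}/2$ once $A$ is large. By the definitions of $\Theta$ and $\vartheta$,

$$L^{d+3/4}\ell^{-C_1}\le\Theta^\vartheta\le L^{d+1}.$$

The prefactor on the left is thus at least $L^{3/4}\ell^{-C-C_1}$, which exceeds $2$ when $\rho$ is large. This proves (15), and hence $\mathbb E\phi\le8L^{-\kappa}$.

Finally put $\Theta'=L^{(\kappa-C_1)/\vartheta}$. Except with probability $L^{-7d-3}$, we have $|G(z,z)|\le L^C$. If this holds and $K<\Theta'|G(p_0,z)G(z,q_0)|$, then $\phi\ge L^{C_1-C-\kappa}$. By Markov's inequality this has probability at most $8L^{C-C_1}$. For large $C_1$ we obtain $\mathcal H(L,\vartheta)$. ∎

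Define $\gamma>0$ by $\rho^{-\gamma}=1-1/(4(d+1))$. Along the sequence $\ell_j$, the enhancement satisfies $\log\Theta\asymp(\log\ell)^{1+\gamma}$, while its probability remains the fixed power $\ell^{-\kappa}$.

## 5. Sites that can affect the transmission

We return to the cube with leads, with $f=t$. Put

$$h=(\log L)^{1+\gamma/2},\qquad\alpha=\frac{\gamma}{2+2\gamma}.$$

Let $\ell$ be the first scale of Proposition 4 for which $\Theta\ge e^{4h}$. Then $\log\ell\asymp(\log L)^{1-\alpha}$. Let $M$ be the slab $L/3\le x_1\le2L/3$.

**Proposition 5.** For every admissible law,

$$\mathbb E\,\#\{x\in M:\ J_x\ge e^{-2h}\|t\|\}\le L\ell^C.\tag{18}$$

*Proof.* We may restrict to regular samples satisfying the conclusion of Lemma 2.

Surround a site $x$ counted in (18) by a soft cut within distance $\ell^5$, and apply (6) to $u(x)$. With (10) and (11), this gives a soft site $y$ on the cut such that $J_y\ge L^{-CA}J_x\ge e^{-3h}\|t\|$. At the cost of a factor $\ell^C$, it suffices to count these soft sites.

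Call $y$ *pivotal* for a regular sample $V'$ if there are $q\in S_y$ and a regular $V$, differing from $V'$ only in the core of $y$, with

$$\|u'(q)\|\,\|v'(q)\|\ge e^{h/2}\|t(V)\|.$$

Resample the core of one of our soft sites from its conditional law. By Lemma 3 and (10), the site becomes pivotal with probability at least $\ell^{-\kappa}/2$, apart from irregular outcomes. Resampling preserves the law. It therefore suffices to show that every regular $V'$ has at most $L\ell^C$ pivotal sites.

Take two pivotal sites, with associated points $q_1,q_2$ ordered so that

$$\|u'(q_1)\|\,\|v'(q_1)\|\ge\|u'(q_2)\|\,\|v'(q_2)\|.\tag{19}$$

In the sample $V$ associated with the second site, (10) gives

$$\|u(q_1)\|\,\|v(q_1)\|\le L^A\|t(V)\|\le\tfrac14\|u'(q_1)\|\,\|v'(q_1)\|.$$

So $u(q_1)$ or $v(q_1)$ is reduced by at least one half.

If $u(q_1)$ is reduced, then (5), (10) and (11) give $\|u'(q_1)\|\le e^{\ell^3-|q_1-q_2|}\|u'(q_2)\|$. If $v(q_1)$ is reduced, the same bound holds for $v'$. Then (19) gives $\|u'(q_1)\|\ge e^{|q_1-q_2|-\ell^3}\|u'(q_2)\|$. In both cases

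$$\big|\log\|u'(q_1)\|-\log\|u'(q_2)\|\big|\ge|q_1-q_2|-\ell^3.$$

Each unit interval of values of $\log\|u'(q)\|$ thus corresponds to at most $\ell^C$ pivotal sites. By (11), all these values lie in an interval of length $CAL\log L$. ∎

## 6. Spectrum in the strongly localized regime

We remove a sparse set of resonances from the sample and restore them one at a time. This writes $t$ as a sum of nearly rank-one terms with a very broad distribution. We then show that one term dominates.

It suffices to treat $4\le w\le(\log L)^\alpha$.

### The decomposition

Put

$$r=\lceil\log^3L\rceil,\qquad\nu=L^{-1/4},\qquad\lambda_0=\tfrac1{10}\log L,\qquad\beta=C_2\frac{\log\ell}{\log L},$$

where $C_2$ is a large constant. Note that $\beta\le C(\log L)^{-\alpha}$.

*Propose* each site of $M$ independently with probability $\nu$. Call a site *free* if no other site within distance $3r$ is proposed.

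Let $\sigma^0_y$ be the real pole in (4) for the isolated box $Q_y(r)$, and put $\xi_y=1/(V_y-\sigma_y^0)$. If $|\sigma_y^0|\le W/4$ and $\xi_y=e^\lambda$ with $\lambda\in[\lambda_0,2\lambda_0]$, define

$$\mu_y=\frac{\ell^7}{\nu L}\,e^{\lambda-\beta(\lambda-\lambda_0)}.$$

Otherwise put $\mu_y=0$. Always $\mu_y\le L^{-1/2}$. *Mark* each free proposed site with probability $\mu_y$. Given that $y$ is marked, and given all variables except $V_y$, the density of $\lambda$ is

$$p(\lambda)\propto e^{-\beta\lambda},\qquad\lambda_0\le\lambda\le2\lambda_0.$$

Give each marked site an independent uniform time $\tau_y\in[0,1]$ and independent uniform replacement potentials on its star. In the sample at time $\tau$, the stars with $\tau_y>\tau$ carry the replacement values. The sample at time $1$ is the original one.

Given the proposals, the law at a fixed time factorizes over the disjoint boxes $Q_y(r)$ of the free proposed sites, and is uniform elsewhere. Each factor has density $1+O(L^{-1/2})$, so this law is admissible.

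Let $F\ge0$ depend on $y$, on $\tau_y$, on the history before $\tau_y$, and on the restored values of the star. Then

$$\mathbb E\sum_{y\text{ marked}}F=\frac{\nu}{1-\nu}\int_0^1d\tau\;\mathbb E\sum_{y\text{ free, unproposed}}\mathbb E'[\mu'_yF].\tag{20}$$

Here $\mathbb E'$ averages over fresh uniform values on the star. To see this, withdraw the proposal at $y$ and keep the replacement values on its star. No other mark changes, and neither does the history before $\tau_y$. In (20) we will use

$$\nu\mu_y\,dV_y=(\ell^7/L)\,e^{-\beta(\lambda-\lambda_0)}\,d\lambda.$$

Let $t_0,t_1,\dots$ be the successive transmission matrices. Put $\Delta_0=t_0$ and $\Delta_k=t_k-t_{k-1}$, so that $t=\sum_k\Delta_k$. If the $k$-th mark is at $y$, then (4) gives

$$\Delta_k=D+\frac{R}{V_y-\sigma_y},\qquad\operatorname{rank}R\le1,$$

with $D$ and $R$ independent of $V_y$. With $\epsilon=1/w$, define

$$X_k=\|\Delta_k\|^\epsilon,\qquad Z=\sum_kX_k,\qquad Z_{<k}=\sum_{j<k}X_j,\qquad\Pi_k=X_k/Z.$$

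### Good marks

We impose three conditions on a mark at $y$. None involves $V_y$.

*Near.* In the sample before the change, $m_{u(y)}m_{v(y)}\ge e^{-h}m_t$, where Lemma 1 is used with $Y=Q_y(2)$.

By Lemma 1(a) and (18), the mean number of near sites at any fixed time is at most $L\ell^C$. At a site that is not near, (5) and Lemma 1 give $\|\Delta_k\|\le e^{-h/2}\|t_{k-1}\|$, except with negligible probability. Since $Z\ge\|t_{k-1}\|^\epsilon$, we then have $\Pi_k\le e^{-\epsilon h/2}$. This is negligible because $\alpha<\gamma/2$.

*Tame.* We have $\|D\|\le L^{1/20}\|R\|$ and $\|R\|\ge L^{-1/20}J_y$, with $J_y$ taken before the change.

Given $V$ off $Q_y(2)$, tameness fails with probability at most $L^{-c}$. Indeed, apply Lemma 1 with $s=\eta\log L$ before and after the change, using an auxiliary uniform value at $y$. The norms $\|u\|$ and $\|u'\|$ on the star then all agree within a factor $L^{C\eta}$. The same holds for $v$, and $|G'(y,y)|\le L^\eta$. Now use (4), (5) and $D=t'-t-RG'(y,y)$, with $\eta$ small.

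*Close.* We have $|\sigma_y-\sigma_y^0|\le e^{-r/2}$ at all times from $\tau_y$ on.

The difference is a sum of products $G^{(y)}_{Q_y(r)}(y',x)\,G^{(y)}(x',y'')$, where $y',y''\sim y$ and $xx'$ is a bond leaving $Q_y(r)$. Given the proposals, marks and times, the boxes are independent, and each has density at most $L$ relative to the uniform law. By (7), (8) and a union bound, all marks are close except with negligible probability.

Call a mark *good* if it is near, tame and close. By (20), the mean number of near marks that are not tame is at most $\ell^CL^{-c}$. Since $\ell=L^{o(1)}$,

$$\mathbb E\sum_{k\ge1\text{ not good}}\Pi_k\le L^{-c}.\tag{21}$$

### The initial term does not dominate

At a fixed time, the following statements hold with probability $1-C/\ell$.

1. There are $L/\ell^6$ disjoint cuts in $M$ separating the leads and consisting of free unproposed sites. This is Lemma 2, applied to the absence of proposals within distance $3r$.
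2. At most $L\ell^{C}$ sites of $M$ have $J_y\ge e^{-2h}\|t\|$. This follows from (18) and Markov's inequality, with a larger $C$. By (6), half of the cuts therefore contain a site with $J_y\ge\ell^{-C_3}\|t\|$, for a constant $C_3$. By Lemma 1, these sites are near.
3. Summed over the free unproposed near sites, the probabilities that a fresh star is not tame total at most $L/\ell^7$.

Call a mark *strong* if it is tame and $J_y\ge\ell^{-C_3}\|t\|$ before the change. By these statements and (9), the rate of strong marks in (20) is at least $c\ell$.

Apply (20) with $F$ the indicator of being the first strong mark. This gives

$$1\ge c\ell\,\big[\mathbb P(\text{no strong mark})-C/\ell\big].$$

A strong close mark has $\|\Delta_k\|\ge\|t_{k-1}\|$, because $\xi_y\ge L^{1/10}$. Consequently

$$\mathbb P\Big(\sum_{k\ge1}\|\Delta_k\|<\tfrac12\|\Delta_0\|\Big)\le C/\ell.\tag{22}$$

### One term dominates

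Fix a good mark at $y$, with index $k$, and condition on everything except $\xi=\xi_y=e^\lambda$. The earlier terms do not depend on $\xi$. For $j\ge k$, closeness and (4) give

$$t_j=t_j^{(y)}+R_j\xi+O\big(e^{-r/3}\|R_j\|\xi\big).$$

Without the error term, $\Delta_j$ becomes an affine function $D_j+R'_j\xi$. Denote the corresponding weights by $X_j^{\rm lin}$ and $Z^{\rm lin}$. Define

$$\bar X_k=(\|R\|\xi)^\epsilon,\qquad\bar X_j=(\|D_j\|+\|R'_j\|\xi)^\epsilon\quad(j>k),$$

and $\bar X_j=X_j$ for $j<k$. Put $\bar Z=\sum_j\bar X_j$ and $\bar\Pi=\bar X_k/\bar Z$.

Tameness gives $X_k\asymp\bar X_k$. Since $\|R_j\xi\|^\epsilon\le\bar Z$, we also have $|Z-Z^{\rm lin}|\le\delta\bar Z$, with the negligible factor $\delta=CL^de^{-\epsilon r/3}$. In particular $\bar\Pi\le C\Pi_k$.

We also need the reverse comparison on average, which controls destructive interference. On a unit interval $I$ of $\lambda$, each $\bar X_j$ varies by a bounded factor. Because $2\epsilon\le1/2$, an affine function satisfies

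$$\int_I(\bar X_j/X^{\rm lin}_j)^2\,d\lambda\le C.$$

By convexity, $(\bar Z/Z^{\rm lin})^2\le\sum_j(\bar X_j/\bar Z)(\bar X_j/X_j^{\rm lin})^2$. Hence $\int_I(\bar Z/Z^{\rm lin})^2d\lambda\le C$. It follows that $Z\ge Z^{\rm lin}/2$ off a set of measure $C\delta^2$. Up to negligible errors,

$$\int_Ip\,\Pi_k\le C\int_Ip\,\bar\Pi,\qquad\int_Ip\,\Pi_k\frac{Z_{<k}}Z\le C\int_Ip\,\bar\Pi\frac{Z_{<k}}{\bar Z}.\tag{23}$$

The logarithmic derivative of $\bar X_j$ in $\lambda$ is $0$ for $j<k$, equals $\epsilon$ for $j=k$, and is at most $\epsilon$ for $j>k$. Thus

$$\partial_\lambda\bar\Pi\ge\epsilon\,\bar\Pi\,Z_{<k}/\bar Z.$$

Put $\mathcal B_k=\beta\int p\,\bar\Pi\,d\lambda+p(2\lambda_0)$. Integration by parts and the monotonicity of $\bar\Pi$ give

$$\int p\,\bar\Pi\,\frac{Z_{<k}}{\bar Z}\,d\lambda\le\frac{\mathcal B_k}\epsilon,\qquad\sup_\lambda p\,\bar\Pi\le\mathcal B_k.\tag{24}$$

We sum over the good marks. The first part of $\mathcal B_k$ contributes at most $C\beta$, because $\sum_k\Pi_k=1$. By (20) and the bound on near sites, the second contributes at most $\ell^{C}e^{-\beta\lambda_0}=\ell^{C-C_2/10}$. The exponent $C$ does not depend on $C_2$. For large $C_2$, therefore,

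$$\mathbb E\sum_{k\text{ good}}\mathcal B_k\le C\beta.\tag{25}$$

Now use the identity

$$2\sum_k\Pi_k\frac{Z_{<k}}Z=1-\sum_k\Pi_k^2\ \ge\ 1-\max_k\Pi_k.$$

Together with (21) and (23)–(25), it gives $\mathbb E(1-\max_k\Pi_k)\le Cw\beta$. So, except with probability $Cw\beta$, some $k$ has $\Pi_k\ge3/4$. For this $k$,

$$\sum_{j\ne k}\|\Delta_j\|\le\Big(\sum_{j\neq k}X_j\Big)^{1/\epsilon}\le3^{-w}\|\Delta_k\|.$$

By (21) and (22), we may also assume that $k\ge1$ and that the mark is good. Then

$$\|t-R\xi\|\le4\cdot3^{-w}\|R\xi\|.\tag{26}$$

The matrix $R$ has rank one. Hence $g-T_1\le\|t-R\xi\|^2$ and $\sqrt{T_1}\ge\|R\xi\|-\|t-R\xi\|$, so $g-T_1<e^{-w}T_1$. This proves (2).

### Width of the distribution

Take $\epsilon=1/4$. Except with probability $C\beta$, some good mark has $\Pi_k\ge3/4$, and (26) gives

$$\log g=2\log\|R\|+2\lambda+O(1).$$

The condition $|\log g-b|\le w$ then confines $\lambda$ to an interval $I_k$ of length $w+C$ which does not depend on $V_y$. By (23)–(25),

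$$\mathbb P\big(|\log g-b|\le w\big)\le C\beta+\tfrac43\,\mathbb E\sum_{k\text{ good}}\Pi_k1_{\{\lambda\in I_k\}}\le Cw\beta.$$

This proves (3) and completes the proof of the Theorem. ∎

## 7. Conclusion

At any fixed, sufficiently strong disorder and in every dimension $d\ge2$, the leading transmission parameter of a large cube separates from all the others. The higher channels carry a vanishing fraction of the conductance, and the distribution of $\log g$ broadens without bound. In this regime the three-dimensional spacing has no finite limit, and any plateau of the kind reported in Ref. [3] is a finite-size effect.

The result has three limits.

- The threshold $W_0$ is not evaluated and may exceed the disorder strengths used in simulations.
- The exponent $\alpha$ is small, so the bounds are asymptotic. The directed-polymer picture suggests that the true growth is a power of $L$.
- In two dimensions we prove divergence, but we neither confirm nor refute the particular law $\log L$ in (1).
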